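\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\cj}[2]{{}^{#1}{#2}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\MM}{\mathcal M}
\newcommand{\ep}{\varepsilon}

\title{On the fundamental group of Schoen surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the fundamental group of a Schoen surface is virtually
nilpotent but not nilpotent, and that the largest irregularity of its
finite \'etale coverings is $13$. We also show that Schoen's
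construction cannot be carried out with a curve of genus at least $3$.
\end{abstract}

\section{Introduction.}

Let $S$ be a smooth complex projective surface with fundamental group
$G$, and let $K$ be the kernel of the cup product
$$
\Lambda^2H^1(S,\QQ)\longrightarrow H^2(S,\QQ).
$$
The dimension of $K$ is the rank of the second quotient
$\gamma_2G/\gamma_3G$ of the lower central series (see \cite{ABCKT}).
If $S$ is fibred over a curve of genus at least $2$, then $G$ maps onto
a surface group. The surfaces with $K\ne0$ and no such fibration are
therefore the place to look for nilpotent fundamental groups that are
not virtually abelian. The classical examples, in \cite{SV}, \cite{Ca}
and \cite{CT}, come from classes of type $(1,1)$ in $K$. Bogomolov and
Tschinkel \cite{BT} proposed to use classes of type $(2,0)$, as on a
Lagrangian surface in an Abelian fourfold. We are concerned with the
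following source of Lagrangian surfaces.

\begin{definition}\label{defV}
Let $C$ be a smooth curve of genus $g\ge2$ on an Abelian surface $A$.
Let $V$ be the normal crossing surface obtained by glueing $V_1=A$ and
$V_2=C\times C$ along $C\subset V_1$ and the diagonal
$\Delta\subset V_2$. A \textit{smoothing} of $V$ is a flat projective
family $f:\mathcal S\to\mathbb D$ over a disc, with central fibre $V$
and smooth fibres $S_t$ for $t\neq0$. The total space may be singular.
\end{definition}

Schoen \cite{Sc} proved that $V$ has a smoothing when $g=2$. The
resulting surfaces and their deformations are called \textit{Schoen
surfaces}. They have $q=4$, $p_g=5$ and $K_S^2=16$, and the very
general one is Lagrangian in its Albanese variety, which is simple.
Their geometry has been studied in \cite{CMR}, \cite{Be} and
\cite{RRS}.

Little was known about their fundamental group. The rank of
$\gamma_2G/\gamma_3G$ is $6$ or $7$, so $G$ is not abelian
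(\cite{Sc}, \cite{CMR}), and the \'etale double coverings have
irregularity $4$ (\cite{Be}). Whether $G$ is nilpotent is asked in the
introduction of \cite{RRS}, and is recorded as unknown in
\cite{AFPRW}. Our main result answers this question.

\begin{theorem}\label{main}
Let $S$ be a Schoen surface and let $G=\pi_1(S)$.
\begin{itemize}
\item[a)] $G$ is solvable and virtually nilpotent.
\item[b)] $G$ is not nilpotent. It maps onto a crystallographic group
of rank $18$ whose point group is the extraspecial group of order
$3^5$ and exponent $3$.
\item[c)] Let $\widetilde S\to S$ be the corresponding \'etale covering
of degree $243$. A connected finite \'etale Galois covering of $S$ has
irregularity $13$ if it dominates $\widetilde S$, and irregularity $4$
otherwise.
\item[d)] The rank of $\gamma_2G/\gamma_3G$ is $6$, and $G$ has a
largest torsion-free nilpotent quotient, of class $2$ and Hirsch
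length $14$.
\end{itemize}
\end{theorem}

We do not determine the Hirsch length of $G$, nor the class of its
torsion-free nilpotent subgroups of finite index.

Ciliberto, Mendes Lopes and Roulleau ask in \cite{CMR} whether $V$ can
be smoothed for $g\ge3$. They single out $g=3$. There a smoothing would
give either a new surface on which
$\Lambda^2H^0(\Omega^1_S)\to H^0(\Omega^2_S)$ has a kernel, or a
counterexample to the conjectural list of the surfaces on which this
map is bijective. We settle this question too.

\begin{theorem}\label{nosmooth}
If $g\ge3$, then $V$ has no smoothing.
\end{theorem}

For \ref{nosmooth} we follow the Lagrangian relation between $1$-forms
along the family, and we integrate a primitive of it over the vanishing
cycle in two ways. The principle that the kernel of the restriction map
on $H^2$ governs the deformations of a Lagrangian subvariety is due to
Voisin \cite{Vo}; see \cite{Le} for normal crossings.

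For \ref{main} we write $G$ as a quotient of the pure braid group of
$C$ on two strands. The relations say that the fundamental group of
every one-holed torus in the punctured curve becomes nilpotent of class
at most $2$. A commutator computation shows that this forces
solvability. We then apply Delzant's theorem \cite{De}: \textit{a
solvable K\"ahler group is virtually nilpotent}. The crystallographic
quotient is built from the Schr\"odinger and Weil representations
modulo $3$. Heisenberg quotients of surface braid groups have been used
for other purposes in \cite{CP} and \cite{BPS}.

Section 3 computes $K$ for every $g$, and section 4 contains the proof
of \ref{nosmooth}. From section 5 on we take $g=2$. There we reduce the
study of $G$ to that of a group $R$ with four generators. We prove that
$R$ is solvable in section 6, and construct the affine action in
section 7. The proof of \ref{main} is completed in section 8.

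\section{Notation}

We work over $\CC$. Cohomology has rational coefficients unless others
are indicated. The intersection form on $H^1(C)$ or $H_1(C)$ is written
$\langle\ ,\ \rangle$, and $\langle p\rangle$ is its value on a
$2$-tensor or bivector $p$.

In a group we write $\cj gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. Then
\begin{equation}\label{comm}
[gh,k]=\cj g{[h,k]}\,[g,k],\qquad [g,hk]=[g,h]\,\cj h{[g,k]}.
\end{equation}
The lower central series is $\gamma_1G=G$,
$\gamma_{i+1}G=[\gamma_iG,G]$. Normal closures are denoted by
$\langle\!\langle\ \rangle\!\rangle$.

A one-holed torus is a compact oriented surface of genus $1$ with one
boundary component. We put $\zeta=\exp(2\pi i/3)$.

\section{The kernel of the cup product on a smoothing}

Let $f:\mathcal S\to\mathbb D$ be a smoothing of $V$. We shrink
$\mathbb D$ whenever necessary.

Near a point of the double curve, $\mathcal S$ has an equation
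$xy=h(s,t)$ with $h(s,0)=0$, where $V_1=\{y=t=0\}$ and
$V_2=\{x=t=0\}$. Let $t^k$ be the largest power of $t$ dividing $h$.
The restrictions of $h/t^k$ to $t=0$ glue to a non-zero section of
$N_{C/V_1}\otimes N_{\Delta/V_2}\cong\mathcal O_C$, which has no zeros.
Hence the local equation can be taken to be
\begin{equation}\label{local}
xy=t^k.
\end{equation}
As usual, it follows that $S_t=V_1^\circ\cup_YV_2^\circ$ as a
differentiable manifold. Here $V_i^\circ$ is the complement in $V_i$ of
an open tubular neighbourhood of the double curve, and the common
boundary $Y$ is the unit tangent bundle of $C$. The collapsing map
$\nu:S_t\to V$ restricts to the projection $Y\to C$ and is a
homeomorphism elsewhere.

Put $H=H^1(C)$. Since $C$ is ample on $A$, restriction identifies
$H^1(A)$ with a Hodge substructure $U\subset H$, and
$H=U\oplus U^\perp$. The map $H^1(V_2)\to H^1(\Delta)$ is onto. So the
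Mayer--Vietoris sequence gives
$H^2(V)\subset H^2(V_1)\oplus H^2(V_2)$ and
$$
H^1(V)=\{(\alpha;\beta,\beta')\in U\oplus H\oplus H\mid
\alpha=\beta+\beta'\}.
$$
For $\alpha\in U$ and $\beta\in H$ we put
$\alpha^+=(2\alpha;\alpha,\alpha)$ and $\beta^-=(0;\beta,-\beta)$. Then
$H^1(V)=U^+\oplus H^-$.

\begin{lemma}\label{leray}
The map $\nu^*$ is bijective on $H^1$. Its kernel on $H^2$ is spanned
by $([C],-[\Delta])$.
\end{lemma}

\begin{proof}
We have $R^1\nu_*\QQ=\QQ_C$, so there is an exact sequence
$$
0\to H^1(V)\to H^1(S_t)\to H^0(C)\xrightarrow{\ d\ }H^2(V)\to H^2(S_t).
$$
Comparison with the same sequence for $V_i^\circ\to V_i$ shows that
$d(1)$ restricts to $\pm[C]$ on $V_1$ and to $\pm[\Delta]$ on $V_2$.
These classes agree on the double curve, and $C^2=-\Delta^2\ne0$. Hence
the signs are opposite.
\end{proof}

We identify $H^1(S_t)$ with $H^1(V)$. Let $K_0\subset K$ be the kernels
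of the maps from $\Lambda^2H^1(V)$ to $H^2(V)$ and to $H^2(S_t)$. Let
$\Theta=\sum a_i\wedge b_i\in\Lambda^2H$, where $a_i,b_i$ is a
symplectic basis. Write $\Theta=\Theta_U+\Theta_\perp$ according to
$H=U\oplus U^\perp$.

\begin{proposition}\label{kernel}
With the above notation:
\begin{itemize}
\item[a)] $K_0\subset U^+\otimes U^-$ is the space of antisymmetric
tensors $b$ with $\langle b\rangle=0$. It has dimension $5$.
\item[b)] $K=K_0\oplus\QQ\kappa$, where
$\kappa\in-\Theta_\perp^-+\Lambda^2(U^+\oplus U^-)$.
\end{itemize}
\end{proposition}

\begin{proof}
Write an element of $\Lambda^2(U^+\oplus H^-)$ as
$(p,b,p')\in\Lambda^2U\oplus(U\otimes H)\oplus\Lambda^2H$. Its image in
$H^2(A)=\Lambda^2U$ is $4p$. Its image in
$H^2(C\times C)=\QQ\oplus\QQ\oplus(H\otimes H)$ is
$$
\bigl(\langle p+p'\rangle+\langle b\rangle,\ \
\langle p+p'\rangle-\langle b\rangle,\ \
\mathrm{Alt}(p-p')-\mathrm{Sym}(b)\bigr),
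$$
where $\mathrm{Alt}(\beta\wedge\beta')=\beta\otimes\beta'-\beta'\otimes\beta$
and $\mathrm{Sym}(\alpha\otimes\beta)=\alpha\otimes\beta+\beta\otimes\alpha$.
Both images vanish if and only if $p=p'=0$, $\mathrm{Sym}(b)=0$ and
$\langle b\rangle=0$. An antisymmetric tensor in $U\otimes H$ lies in
$U\otimes U$. This gives a).

Now take $p=\frac14[C]$ and $\kappa=(p,0,p-\Theta)$. We have
$\langle p\rangle=\frac14C^2=\frac12(g-1)$ and
$\langle\Theta\rangle=g$. The two images of $\kappa$ are therefore
$[C]$ and $(-1,-1,\mathrm{Alt}\,\Theta)=-[\Delta]$. So b) follows from
\ref{leray}.
\end{proof}

\section{Non-existence of smoothings in genus at least $3$}

We keep the notation of section 3. We may assume that
$H^1(\mathcal S)=H^1(V)$. By \ref{leray} and the Mayer--Vietoris
sequence for $\mathcal O_V$, every fibre of $f$ has
$h^1(\mathcal O)=g+2$. So $R^1f_*\mathcal O_{\mathcal S}$ is locally
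free and commutes with base change. The natural map
$$
H^1(V)\otimes\mathcal O_{\mathbb D}\longrightarrow
R^1f_*\mathcal O_{\mathcal S}
$$
is onto. Its kernel $\mathcal F$ is a subbundle with fibre
$\mathcal F_t=H^{1,0}(S_t)$ for $t\ne0$, while $\mathcal F_0$ consists
of the triples of classes of type $(1,0)$. Thus $\mathcal F_t$ defines
a pure Hodge structure on $H^1(V)$ for every $t$, including $t=0$.

Let $\omega_1,\dots,\omega_{g+2}$ be a holomorphic frame of
$\mathcal F$. Each $\omega_j$ is represented by a \v Cech cocycle of
functions of $t$ that is a coboundary in $\mathcal O_{\mathcal S}$.
Hence there are local holomorphic functions $h_j$ on $\mathcal S$,
differing by functions of $t$ on overlaps, such that $dh_j$ represents
$\omega_j(t)$ on $S_t$, and represents $\omega_j(0)$ on $V_1$ and
$V_2$.

Let $\alpha_1,\alpha_2$ be a basis of $H^{1,0}(A)$. By \ref{kernel},
$$
\sigma_0=\alpha_1^+\wedge\alpha_2^--\alpha_2^+\wedge\alpha_1^-
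$$
lies in $K_0\otimes\CC$. It also lies in $\Lambda^2\mathcal F_0$. Let
$$
\sigma_t=\sum_{j<l}c_{jl}(t)\,\omega_j(t)\wedge\omega_l(t)
$$
be the $(2,0)$-component of $\sigma_0$ for the Hodge structure at $t$.
The functions $c_{jl}$ are continuous. For $t\ne0$ the space $K$ is a
Hodge substructure, so $\sigma_t\in K\otimes\CC$. A holomorphic
$2$-form with zero class vanishes. Therefore the local $1$-forms
$$
\lambda_t=\sum_{j<l}c_{jl}(t)\,h_j\,dh_l
$$
are closed on $S_t$. In a chart \eqref{local}, let
$\delta\subset S_t$ be the vanishing cycle $s=0$, $|x|=|y|$, oriented
by $\arg x$, and put
$$
I(t)=\oint_\delta\lambda_t .
$$
Another choice of the $h_j$ changes $\lambda_t$ by an exact form, and
nearby vanishing cycles are homotopic. Since $C$ is connected, $I(t)$
does not depend on the chart for small $t$.

\begin{lemma}\label{Inonzero}
$I(t)\ne0$ for small $t\neq0$.
\end{lemma}

\begin{proof}
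On $s=0$ we use $xy=t^k$ to expand
$$
h_j=h_{j0}(t)+\sum_{\mu\ge1}
\bigl(p_{j\mu}(t)x^\mu+q_{j\mu}(t)y^\mu\bigr).
$$
Then
$$
\oint_\delta h_j\,dh_l=2\pi i\sum_{\mu\ge1}\mu\,t^{k\mu}
(q_{j\mu}p_{l\mu}-p_{j\mu}q_{l\mu}).
$$
The numbers $p_{j1}(0)$ and $q_{j1}(0)$ are the values of
$\omega_j(0)$ on the vector $\partial_x$, tangent to $V_1$, and on the
vector $\partial_y$, tangent to $V_2$. Hence
$$
\lim_{t\to0}t^{-k}I(t)=-2\pi i\,\sigma_0(\partial_x,\partial_y).
$$
Write $\partial_y=(v_1,v_2)$, with $v_1,v_2$ tangent to $C$. The forms
$\alpha_j^-$ vanish on $V_1$, so
$$
\sigma_0(\partial_x,\partial_y)
=2\,(\alpha_1\wedge\alpha_2)(\partial_x,v_1-v_2).
$$
We have $v_1\ne v_2$, because $\partial_y$ is transverse to $\Delta$.
Also $\partial_x$ is transverse to $C$ in $A$. Since
$\alpha_1\wedge\alpha_2$ is symplectic, the limit is not zero.
\end{proof}

\begin{lemma}\label{Izero}
If $\sigma_t\in K_0\otimes\CC$, then $I(t)=0$.
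\end{lemma}

\begin{proof}
Let $\Gamma\subset A$ be a general translate of $C$. It meets $C$
transversally in $2g-2$ points. Remove small discs around them and lift
the remaining surface $\Gamma^\circ$ to $S_t$ by means of $\nu$. The
boundaries of the discs become homotopic, within their charts, to
vanishing cycles. They all have the orientation chosen above, because
the intersections are positive.

Extend the functions $h_j$ smoothly over the discs. We get closed
$1$-forms on $\Gamma$ that represent the restrictions of the classes
$\omega_j(t)$. The form $\sum c_{jl}\,dh_j\wedge dh_l$ vanishes on
$\Gamma^\circ$. By Stokes' theorem its integral over $\Gamma$ is
$(2g-2)I(t)$. This integral is the value on $\Gamma$ of the image of
$\sigma_t$ in $H^2(V,\CC)$, which is zero by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nosmooth}]
Suppose that a smoothing exists and that $g\ge3$, so that
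$U^\perp\ne0$. Write $\sigma_t\equiv c\,\kappa$ modulo
$K_0\otimes\CC$. By \ref{kernel},
$$
\sigma_t\in-c\,\Theta_\perp^-+\Lambda^2(U^+\oplus U^-)\otimes\CC .
$$
The contraction of $\sigma_t$ with any linear form lies in
$\mathcal F_t$, and $\Theta_\perp$ is non-degenerate on $U^\perp$. If
$c\neq0$, it follows that $(U^\perp)^-\subset\mathcal F_t$. This is
impossible, since $\mathcal F_t$ contains no non-zero real class. So
$c=0$, and \ref{Izero} contradicts \ref{Inonzero}.
\end{proof}

\section{The fundamental group in genus $2$ as a quotient of a braid group}

From now on $g=2$, so that $A$ is the Jacobian of $C$. We put
$G=\pi_1(S_t)$ and $\pi=\pi_1(C)$.

Let $F$ be the free group on $a,b,c,d$, and put
$$
n=[a,b],\qquad m=[c,d],\qquad z=nm,\qquad e=ba^{-1}b^{-1}c.
$$
Let $\MM$ be the group of automorphisms of $F$ that fix $z$. It is the
mapping class group of a surface of genus $2$ with one boundary
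component (\cite{ZVC}). It is generated by the Dehn twists about the
standard chain of five curves $a,b,e,d,c$ (\cite{FM}, \S4.4). Two of
these twists are
\begin{equation}\label{twists}
(a,b)\mapsto(a,ba),\qquad(a,b)\mapsto(ab^{-1},b),
\end{equation}
with $c,d$ fixed. They fix $n$ and generate a subgroup $\MM_1$. Two
more are given by the same formulas for $(c,d)$, and generate a
subgroup $\MM_2$. The fifth is
$$
\tau:(a,b,c,d)\longmapsto(a,\ eb,\ ece^{-1},\ de^{-1}),
$$
which fixes $e$. The group $\MM$ also contains the exchange of handles
$$
(a,b,c,d)\longmapsto(c,\ d,\ m^{-1}am,\ m^{-1}bm).
$$

\begin{definition}
$R$ is the quotient of $F$ by the relations saying that $\varphi(n)$
commutes with $\varphi(a)$ and $\varphi(b)$, for all $\varphi\in\MM$.
\end{definition}

Equivalently, in $R$ the boundary of each embedded one-holed torus
commutes with the fundamental group of that torus. The group $\MM$ acts
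on $R$.

\begin{lemma}\label{modz}
The elements $\varphi(n)$, $\varphi\in\MM$, normally generate $[F,F]$.
The group $R/\langle\!\langle z\rangle\!\rangle$ is nilpotent of class
at most $2$.
\end{lemma}

\begin{proof}
Kill all the $\varphi(n)$. Then $a$ commutes with $b$, and $c$ with
$d$. Also $a$ commutes with $\tau^{-1}(b)=c^{-1}ba$, hence with $c$.
Applying $\MM_1\times\MM_2$, we see that all the generators commute.

In $R/\langle\!\langle z\rangle\!\rangle$ the element $n=m^{-1}$
commutes with $a,b,c,d$. So all the $\varphi(n)$ are central there.
\end{proof}

Let $P=\pi_1(C\times C\setminus\Delta)$ and $D=\pi_1(Y)$. We regard $Y$
as the set of pairs of points of $C$ at a small fixed distance. The
second projection gives an exact sequence
$$
1\longrightarrow F\longrightarrow P\longrightarrow\pi\longrightarrow1,
$$
where $F=\pi_1(C\setminus\{y_0\})$ and $z$ is the loop around $y_0$.
This loop is also the fibre of $Y\to C$. Hence $D\subset P$, $P=FD$,
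and $z$ is central in $D$. In particular $D$ acts on $F$ through $\MM$.
The first projection shows that $P$ acts trivially on
$H_1(F,\ZZ)=H_1(C,\ZZ)$.

Let $\gamma$ be a smooth simple closed curve through $y_0$ that cuts
$C$ into two one-holed tori. Let $\hat\gamma\in D$ be the loop in which
the second point runs along $\gamma$ and the first point runs beside
it, on a parallel curve. The two sides of $\gamma$ give homotopic
loops, as one sees by rotating the normal vector.

\begin{proposition}\label{vk}
With the above notation:
\begin{itemize}
\item[a)] $G$ is the quotient of $P$ by the normal closure of the
elements $\hat\gamma$.
\item[b)] The image $\overline F$ of $F$ in $G$ is a quotient of $R$,
and $G/\overline F$ is abelian.
\item[c)] Conjugation by $\hat\gamma$ induces the identity on $R$.
\end{itemize}
\end{proposition}

\begin{proof}
We first recall the group $\pi_1(V_1^\circ)$; compare \cite{No}. The
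surface $A\setminus C$ is affine, so $V_1^\circ$ is built from its
boundary with handles of index at least $2$. Hence
$D\to\pi_1(V_1^\circ)$ is onto. Then $z$ is central in
$\pi_1(V_1^\circ)$ and generates the kernel of the map to $\pi_1(A)$.
The section defining $C$ maps $V_1^\circ$ to the complement of the zero
section of $\mathcal O_A(C)$, and sends $z$ to the class of a fibre. It
therefore induces an isomorphism on $\pi_1$. Thus $\pi_1(V_1^\circ)$ is
a Heisenberg group: a central extension of $H_1(C,\ZZ)$ by
$\langle z\rangle\cong\ZZ$ with commutator form
$\pm\langle\ ,\ \rangle$.

Let $N$ be the kernel of $D\to\pi_1(V_1^\circ)$. It maps isomorphically
onto $[\pi,\pi]$. By van Kampen's theorem,
$G=P/\langle\!\langle N\rangle\!\rangle$.

We claim that $\hat\gamma\in N$. Sections of $Y$ over the two halves of
$C$ restrict to lifts $\gamma_+,\gamma_-$ of $\gamma$. By the
Poincar\'e--Hopf theorem each differs from $\hat\gamma$ by $z^{\pm1}$.
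The signs are opposite, since $Y$ has no global section. So
$\gamma_+\gamma_-=\hat\gamma^2$. The halves induce opposite
orientations on $\gamma$. Hence $\gamma_+$ and $\gamma_-^{-1}$ are
commutators of lifts of two pairs of classes with the same intersection
number, and they have the same image in the Heisenberg group. This
group is torsion-free, so the claim follows.

By \ref{modz} the curves $\gamma$ normally generate $[\pi,\pi]$. So the
$\hat\gamma$ normally generate $N$ in $D$, which proves a). The group
$G/\overline F$ is a quotient of $D/N\langle z\rangle=H_1(C,\ZZ)$.

Let $T_+,T_-\subset C\setminus\gamma$ be the one-holed tori bounded by
the two curves parallel to $\gamma$. With base paths along the small
circle around $y_0$, we have $F=\pi_1(T_+)*\pi_1(T_-)$. The loop
$\hat\gamma$ can be drawn in either of the products
$T_\pm\times\gamma\subset C\times C\setminus\Delta$, and there its
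first component is the boundary of $T_\pm$. Thus conjugation by
$\hat\gamma$ acts on $\pi_1(T_\pm)$ as conjugation by this boundary.
This proves c).

Since $\hat\gamma=1$ in $G$, the boundary of $T_\pm$ commutes in $G$
with $\pi_1(T_\pm)$. Every one-holed torus in $C\setminus\{y_0\}$ is
isotopic to some $T_\pm$. This proves b).
\end{proof}

\section{The group $R$ is solvable}

All the computations of this section take place in $R$. The subgroups
$\Pi_1=\langle a,b\rangle$ and $\Pi_2=\langle c,d\rangle$ have class at
most $2$, with central commutators $n$ and $m$. Consider the orbits
$$
\mathcal X=\MM_1(a)\subset\Pi_1,\qquad
\mathcal U=\MM_2(c)\subset\Pi_2 .
$$
For $x\in\mathcal X$ and $u\in\mathcal U$ we put $x'=x^{-1}n$ and
$u'=u^{-1}m$. Thus $a'=ba^{-1}b^{-1}$, $c'=dc^{-1}d^{-1}$ and $e=a'c$.

We call a pair $(x_1,x_2)$ \textit{admissible} if it lies in the
$\MM_1$-orbit of $(a,b^{-1})$. Such a pair generates $\Pi_1$ and
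satisfies $x_2x_1=nx_1x_2$. We put $x_3=(x_1x_2)'$.

By \eqref{twists}, the moves $(x_1,x_2)\mapsto(x_1x_2,x_2)$ and
$(x_1,x_2)\mapsto(x_1,x_1^{-1}x_2)$ preserve admissibility. The first
followed by the second gives $(x_1x_2,x_1')$. Iterating this composite,
we find that
$$
(x_2,x_3),\qquad(x_1',x_2'),\qquad(x_3,x_1)
$$
are admissible, with third elements $x_1$, $x_3'$ and $x_2$. In
particular $\mathcal X$ is stable under $x\mapsto x'$, and every
$x\in\mathcal X$ occurs in both places of an admissible pair.

The twists \eqref{twists} generate $SL_2(\ZZ)$ on homology, so every
primitive vector is represented in $\mathcal X$. As $n=xx'$, every
element of $\Pi_1$ has the form $x^ix'^j$ with $x\in\mathcal X$. The
same remarks apply to $\mathcal U$ and $\Pi_2$.

\begin{lemma}\label{commute}
Let $x\in\mathcal X$, $u\in\mathcal U$ and $k\in\ZZ$. Then:
\begin{itemize}
\item[a)] $x'$ commutes with $\cj{u^k}x$.
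\item[b)] $u'$ commutes with $\cj{x^k}u$.
\item[c)] $x'$ commutes with $\cj hx$ for every $h\in\Pi_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply $\tau^k$ to the relation $[a,a']=1$. We find that $a$ commutes
with $\cj{e^k}{a'}$. Since $e=a'c$, this element is the conjugate of
$\cj{c^k}{a'}$ by a word in the $\cj{c^j}{a'}$ with $|j|<|k|$. By
induction on $|k|$, $a$ commutes with all the $\cj{c^k}{a'}$.

Similarly, $\tau^k$ turns $[c,c']=1$ into $[\cj{e^k}c,c']=1$. The
element $\cj{e^k}c$ is the conjugate of $\cj{a'^k}c$ by a word in the
$\cj{a'^j}c$ with $|j|<|k|$. So $c'$ commutes with all the
$\cj{a'^k}c$. Applying $\MM_1\times\MM_2$ we get a) and b).

For c), write $h=u^iu'^j$ with $u\in\mathcal U$. By b), $u$ commutes
with $u'$ and $\cj x{u'}$, hence with $[u'^j,x]$. Since
$\cj{u'^j}x=[u'^j,x]\,x$, we obtain
$$
\cj hx=[u'^j,x]\ \cj{u^i}x=(\cj{u'^j}x)\,x^{-1}\,(\cj{u^i}x).
$$
The three factors commute with $x'$ by a).
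\end{proof}

For $x\in\mathcal X$, let $Q_x$ be the subgroup generated by the
$\cj hx$, $h\in\Pi_2$. By \ref{commute}, $Q_x$ and $Q_{x'}$ centralize
each other. In particular $n=xx'$ normalizes $Q_x$, and acts on it as
$x$ does.

Let $J$ be the subgroup generated by the $\cj h{\Pi_1}$, $h\in\Pi_2$.
It is normal in $R$, and so is its centre $Z$. For an admissible pair,
$Q_{x_1'}$ and $Q_{x_2'}$ generate $J$. Therefore
\begin{equation}\label{cap}
Q_{x_1}\cap Q_{x_2}\subset Z.
\end{equation}

Fix $u\in\mathcal U$ for the next two lemmas. Put $\xi_x=[x,u]\in Q_x$
and $\eta=[n,u]$. By \eqref{comm},
\begin{equation}\label{eta}
\eta=\xi_x\xi_{x'}=\xi_{x'}\xi_x\qquad\text{for all }x\in\mathcal X.
\end{equation}
Given an admissible pair, we write $\xi_i=\xi_{x_i}$ and
$\xi_i'=\xi_{x_i'}$.

\begin{lemma}\label{three}
For every admissible pair:
\begin{itemize}
\item[a)] $\cj{x_2}{\xi_1}=(\cj{u^{-1}}{\xi_1'})^{-1}$.
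\item[b)] $(\cj n{\xi_3})\ \xi_2\ (\cj{u^{-1}}{\xi_1})=1$.
\end{itemize}
\end{lemma}

\begin{proof}
For a) we may take $(x_1,x_2)=(a,b^{-1})$ and $u=c$. The element
$$
n_*=\tau^{-1}(n)=a\,(\cj{c^{-1}}{a'})=(\cj{c^{-1}}{\xi_{a'}})\,n
$$
commutes with $a$ and with $\tau^{-1}(b)=c^{-1}ba$, hence with
$c^{-1}b$. So
$$
(\cj{bc^{-1}}{\xi_{a'}})\,n=\cj b{n_*}=\cj c{n_*}
=(\cj ca)\,a'=\xi_a^{-1}n,
$$
which is a).

For b) we take the commutator with $u$ of both sides of
$x_2x_1=x_3'n$. By \eqref{comm} and a),
$$
[x_2x_1,u]=(\cj{u^{-1}}{\xi_1'})^{-1}\,\xi_2 .
$$
The element $x_3'$ fixes $\xi_3$, and acts on $\xi_3'$ as $n$ does. So
by \eqref{eta},
$$
[x_3'n,u]=(\cj{x_3'}\eta)\,\xi_3'
=\xi_3\,(\cj n{\xi_3'})\,\xi_3'=(\cj n{\xi_3'})\,\eta .
$$
Since $\eta\,\xi_2^{-1}=\xi_2'$, we obtain
$(\cj n{\xi_3'})\,\xi_2'\,(\cj{u^{-1}}{\xi_1'})=1$. This identity for
the admissible pair $(x_1',x_2')$ is b).
\end{proof}

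\begin{lemma}\label{index3}
In $R/Z$, the elements $n^3$ and $nu^{-1}$ commute with $\cj h{\xi_x}$
for all $x\in\mathcal X$ and $h\in\langle n,u\rangle$.
\end{lemma}

\begin{proof}
Apply \ref{three} b) to $(x_1,x_2)$, $(x_2,x_3)$ and $(x_3,x_1)$. We
get three expressions for $\xi_3^{-1}$:
$$
(\cj{n^{-1}}{\xi_2})(\cj{n^{-1}u^{-1}}{\xi_1})
=(\cj{u^{-1}}{\xi_2})(\cj n{\xi_1})
=(\cj{un}{\xi_2})(\cj u{\xi_1}).
$$
In each of them the first factor is in $Q_{x_2}$ and the second is in
$Q_{x_1}$. By \eqref{cap}, the three first factors agree modulo $Z$,
and so do the three second factors. Hence, in $R/Z$, every $\xi_x$
commutes with $nu^{-1}$, $un^2$ and $u^{-1}n$. It commutes with $\eta$
by \eqref{eta}. It therefore commutes with
$$
un^{-1},\quad n^3=(nu^{-1})(un^2),\quad
nun^{-2}=\eta\,un^{-1},\quad n^2u=n^3(u^{-1}n)^{-1}.
$$
These four words are the Schreier generators of the kernel of the map
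from the free group on $n,u$ to $\ZZ/3$ that sends both letters to $1$.
So they generate a normal subgroup of $\langle n,u\rangle$, and the
lemma follows.
\end{proof}

Let $L=[\Pi_1,\Pi_2]$. It is normal in $R$, and $R/L$ is nilpotent,
being a quotient of $\Pi_1\times\Pi_2$.

\begin{proposition}\label{central}
In $R/Z$, the elements $n^3$ and $nm^{-1}$ centralize the image of $L$.
\end{proposition}

\begin{proof}
For $u\in\mathcal U$, let $L_u\subset L$ be generated by the commutator
subgroups of the groups $\langle x,u\rangle$, $x\in\mathcal X$. The
commutator subgroup of $\langle x,u\rangle$ lies in the group generated
by the $\cj{x^k}u$. So $u'$ centralizes $L_u$, by \ref{commute} b).

The same commutator subgroup is generated by the conjugates of $[x,u]$
under $\langle x,u\rangle$. These are also its conjugates under
$\langle n,u\rangle$, because $x$ and $n$ act alike on $Q_x$. By
\ref{index3}, $n^3$ and $nu^{-1}$ centralize $L_u$ modulo $Z$. Hence so
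does $nm^{-1}=nu^{-1}u'^{-1}$.

It remains to see that the $L_u$ generate $L$. For $h=x^ix'^j\in\Pi_1$,
\eqref{comm} gives
$$
[h,u^k]=[x'^j,u^k]\,[x^i,u^k]\in L_u .
$$
Since $u$ centralizes $L_{u'}$, it also gives
$$
[h,u^ku'^l]=[h,u^k]\,[h,u'^l]\in L_uL_{u'} .
$$
These commutators generate $L$.
\end{proof}

\begin{corollary}\label{solvable}
The group $R$ is solvable.
\end{corollary}

\begin{proof}
Let $\overline L$ be the image of $L$ in $R/Z$, and let $B$ be the
quotient of $R/Z$ by the centralizer of $\overline L$. In $B$ we have
$n=m$. This element commutes with $\Pi_1$ and with $\Pi_2$, so $z=n^2$
is central in $B$. By \ref{modz}, $B$ is nilpotent. The quotient of
$\overline L$ by its centre embeds in $B$, so $\overline L$ is
nilpotent. Finally, $Z$ is abelian and $R/L$ is nilpotent.
\end{proof}

\section{An affine action of the fundamental group}

Let $\ep_j$, $j\in\ZZ/3$, be the standard basis of $\CC^3$, and put
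$$
\mathsf a\,\ep_j=\zeta^{j-1}\ep_j,\qquad
\mathsf b\,\ep_j=\zeta\,\ep_{j+1},\qquad o=\ep_1-\ep_2 .
$$
Then $\mathsf a^3=\mathsf b^3=1$ and $[\mathsf a,\mathsf b]=\zeta$. Let
$W=\CC^3\otimes\CC^3$, $\ep_{jk}=\ep_j\otimes\ep_k$ and $v=o\otimes o$.

We define an affine action $\rho$ of $F$ on $W$. The elements $a,b$ fix
$0$, and have linear parts $\mathsf a\otimes1$, $\mathsf b\otimes1$.
The elements $c,d$ fix $v$, and have linear parts $1\otimes\mathsf a$,
$1\otimes\mathsf b$. The linear parts generate the extraspecial group
$E$ of order $3^5$ and exponent $3$, which acts irreducibly on $W$. The
elements $n$ and $m$ act as the homotheties of ratio $\zeta$ with
centres $0$ and $v$.

\begin{lemma}\label{invariant}
For every $\varphi\in\MM$ there is a unique affine automorphism $\Phi$
of $W$ such that $\Phi\rho(h)\Phi^{-1}=\rho(\varphi(h))$ for all
$h\in F$. It is defined over $\QQ(\zeta)$, and its linear part has
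determinant $1$.
\end{lemma}

\begin{proof}
An affine map that commutes with $\rho(F)$ fixes $0$ and $v$. Its
linear part is scalar by Schur's lemma, so it is the identity. This
gives uniqueness. It suffices to prove the rest for generators of
$\MM$.

Let $r_1$ and $r_2$ be the unitary reflections of $\CC^3$ with
eigenvalue $\zeta$ on $\ep_0$ and on $\ep_0+\ep_1+\ep_2$ respectively.
Both fix $o$. Conjugation by $r_1$ sends $(\mathsf a,\mathsf b)$ to
$(\mathsf a,\mathsf b\mathsf a)$. In the basis
$f_k=\sum_j\zeta^{-jk}\ep_j$ we have $\mathsf af_k=\zeta^2f_{k-1}$ and
$\mathsf bf_k=\zeta^{k+1}f_k$. So conjugation by $r_2$ sends
$(\mathsf a,\mathsf b)$ to $(\mathsf a\mathsf b^{-1},\mathsf b)$. Hence
the linear maps $r_i\otimes1$ and $1\otimes r_i$ serve for the
generators of $\MM_1$ and $\MM_2$.

It remains to treat
$$
\tau^{-1}:(a,b,c,d)\longmapsto(a,\ e^{-1}b,\ e^{-1}ce,\ de).
$$
The linear part of $e$ multiplies $\ep_{jk}$ by $\zeta^{k-j+1}$. Let
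$M$ multiply $\ep_{jk}$ by $\zeta$ if $k-j=1$, and fix the other basis
vectors. Checking the three values of $k-j$ shows that $M$ conjugates
the linear parts of $a,b,c,d$ to those of $a,e^{-1}b,e^{-1}ce,de$. Put
$$
w=(\zeta^2-1)\ep_{12},\qquad\Phi(p)=Mp+w .
$$
Then $\Phi(0)=w$ and $\Phi(v)=v_1:=v+(\zeta^2-\zeta)\ep_{12}$. With
$v_2=v+(\zeta-1)\ep_{11}$, substitution gives
$$
a(w)=w,\qquad b(w)=c(w)=(1-\zeta)\ep_{22},
$$
$$
e(v_1)=v_2,\qquad c(v_2)=v_2,\qquad d(v_2)=v_1 .
$$
So $a$ and $e^{-1}b=c^{-1}ba$ fix $\Phi(0)$, while $e^{-1}ce$ and $de$
fix $\Phi(v)$. An affine map is determined by its linear part and a
fixed point. Hence $\Phi$ has the required property.
\end{proof}

\begin{proposition}\label{cryst}
The action $\rho$ extends to an affine action of $G$, and there is an
exact sequence
$$
1\longrightarrow\ZZ^{18}\longrightarrow\rho(G)\longrightarrow E
\longrightarrow1,
$$
where $\ZZ^{18}$ is a lattice of translations. The group $\rho(G)$ is
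not nilpotent.
\end{proposition}

\begin{proof}
The map $\rho(n)$ commutes with $\rho(a)$ and $\rho(b)$. By
\ref{invariant}, $\rho$ therefore factors through $R$. Recall that
$P=FD$, and that $D$ acts on $F$ through $\MM$. So for each $p\in P$
there is a unique affine map $\rho(p)$ that conjugates $\rho(h)$ to
$\rho(php^{-1})$ for all $h\in F$. By uniqueness this defines a
homomorphism on $P$ extending $\rho$. It kills the $\hat\gamma$ by
\ref{vk} c), and so it factors through $G$ by \ref{vk} a).

The linear part of $\rho(p)$ normalizes $E$. It acts trivially on the
centre of $E$ and on the quotient by the centre, since $P$ acts
trivially on $H_1(F,\ZZ)$. Such an automorphism of an extraspecial
group is inner. Hence the linear part is $\lambda$ times an element of
$E$, for a scalar $\lambda$. By \ref{invariant}, $\lambda\in\QQ(\zeta)$
and $\lambda^9=1$. Thus $\lambda^3=1$, and the linear part lies in $E$.

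The translations in $\rho(G)$ form a finitely generated subgroup of
$\QQ(\zeta)^9$. It is stable under $E$, and it contains
$\rho([n,m])\neq1$. Since $W$ is irreducible and $\zeta\in E$, it is a
lattice of rank $18$. Taking the commutator with $\rho(n)$ multiplies a
translation by $\zeta-1$. So $\rho(G)$ is not nilpotent.
\end{proof}

\section{\'Etale coverings and nilpotent quotients}

We regard $W$ as a linear representation of $G$, and of $R$, through
$E$. Let $\overline W$ be its complex conjugate. We first show that the
action of section 7 is essentially the only one of its kind.

\begin{proposition}\label{unique}
Let $W'$ be a non-trivial irreducible complex representation of $R$
with finite image and $H^1(R,W')\ne0$. Then $W'$ is isomorphic to $W$
or $\overline W$, and $\dim H^1(R,W')=1$.
\end{proposition}

\begin{proof}
A non-zero class gives an affine action of $R$ on $W'$ without fixed
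point. Let $\Lambda$ be its image, and write $\bar h$ for the linear
part of $h$.

The fixed set of a finite normal subgroup of $\Lambda$ is a non-empty
$\Lambda$-invariant affine subspace. It is not a point, so by
irreducibility it is all of $W'$. Hence every non-trivial normal
subgroup is infinite, and the translations in it span $W'$. It follows
that
\begin{quote}
$(*)$ an element that centralizes a non-trivial normal subgroup of
$\Lambda$ is a translation.
\end{quote}
In particular $\Lambda$ has trivial centre. So it is not nilpotent, and
$L$ acts non-trivially.

Suppose that $Z$ acts non-trivially. By $(*)$, $J$ acts by
translations. Then $n$ acts trivially, and \eqref{eta} and
\ref{three} a) show that $u$ commutes with $[x,u]$ in $\Lambda$, for
all $x\in\mathcal X$ and $u\in\mathcal U$. If $x$ translates by $p$,
this says $(1-\bar u)^2p=0$. As $\bar u$ has finite order,
$(1-\bar u)p=0$. So $L$ acts trivially, a contradiction.

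Thus $Z$ acts trivially. By \ref{central} and $(*)$ we have
$\bar n=\bar m$ and $\bar n^3=1$. This operator commutes with the
linear parts of $\Pi_1$ and $\Pi_2$. So it is a scalar $\lambda$, and
$\bar z^2=\lambda^4=\lambda$. The same argument applies after composing
the action with any $\varphi\in\MM$. Since $\varphi(z)=z$, every
$\varphi(n)$ has linear part $\lambda$. The elements $xx'$ and
$x\,(\cj{u^{-1}}{x'})$ are both of this form. Comparing them, we see
that the linear parts of $\Pi_1$ and $\Pi_2$ commute.

Suppose that $\lambda=1$. Then $n$ is a translation. For some $k>0$
both $a^k$ and $b^k$ are translations, so $n^{k^2}=[a^k,b^k]$ acts
trivially. Hence $n$ acts trivially, and likewise $m$ and $z$. By
\ref{modz}, $\Lambda$ is nilpotent, which we have excluded.

Up to complex conjugation we may therefore assume that
$\lambda=\zeta$. Then $n$ and $m$ are homotheties, and their centres
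are fixed by $\Pi_1$ and $\Pi_2$ respectively. Take the first centre as
origin, and call the second $p\ne0$. The commutator $[x,u]$ is the
translation by $(1-\bar u)(\bar x-1)p$, and it commutes with $x'$. So
the vector $(\bar x'-1)(\bar x-1)p$ is fixed by every $\bar u$. It is
then fixed by $\bar m=\zeta$, so it is zero. The commutator also
commutes with $u'$, and we argue in the same way. We obtain
\begin{equation}\label{eigen}
(\bar x-\zeta)(\bar x-1)p=0,\qquad(\bar u-\zeta)(\bar u-1)p=0
\end{equation}
for all $x\in\mathcal X$ and $u\in\mathcal U$.

The operators $\bar x^3$ and $\bar u^3$ are central, hence scalar. By
\eqref{eigen} they are equal to $1$. So the representation factors
through $E$, with central character $\zeta$, and $W'\cong W$. The
$\zeta^2$-eigenvectors of $\mathsf a$ and $\mathsf b^{-1}$ are $\ep_0$
and $\ep_0+\ep_1+\ep_2$, whose common orthogonal is $\CC o$. Hence
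\eqref{eigen} for $x=a,b^{-1}$ and $u=c,d^{-1}$ gives $p\in\CC v$. So
the class is a multiple of that of $\rho$.
\end{proof}

\begin{corollary}\label{H1G}
Let $W'$ be a non-trivial irreducible complex representation of $G$
with finite image. Then $H^1(G,W')$ has dimension $1$ if $W'$ is $W$ or
$\overline W$, and is zero otherwise.
\end{corollary}

\begin{proof}
We use the inflation--restriction sequence for $\overline F\subset G$.
If $\overline F$ acts trivially, then $W'$ is a non-trivial character
of the abelian group $G/\overline F$, so $H^1(G/\overline F,W')=0$.
Also $\mathrm{Hom}(\overline F,W')^G=0$, because $G$ acts trivially on
$H_1(\overline F,\ZZ)$. Hence $H^1(G,W')=0$.

Otherwise $\overline F$ has no invariants in $W'$, and
$H^1(G,W')=H^1(\overline F,W')^G$. Suppose that this space is not zero.
By \ref{unique}, the restriction of $W'$ to $\overline F$ contains,
say, $W$. Since $W$ extends to $G$ and $G/\overline F$ is abelian,
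Clifford theory gives $W'\cong W\otimes\chi$ for a character $\chi$ of
$G/\overline F$. The line $H^1(\overline F,W)$ is spanned by the class
of $\rho$, which is $G$-invariant. So $\chi=1$, and the dimension is
$1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
a) By \ref{vk} b) and \ref{solvable}, $G$ is solvable. It is a K\"ahler
group, so it is virtually nilpotent by \cite{De}.

b) This is \ref{cryst}.

c) For a finite \'etale Galois covering $S'\to S$ we have
$$
b_1(S')=\sum_{W'}\dim W'\cdot\dim H^1(G,W'),
$$
where $W'$ runs over the irreducible representations of the Galois
group. The representations $W$ and $\overline W$ are not isomorphic,
and they occur exactly when $S'$ dominates $\widetilde S$. By
\ref{H1G}, $b_1(S')=8+9+9=26$ in that case, and $b_1(S')=8$ otherwise.

d) By van Kampen's theorem,
$G/\langle\!\langle z\rangle\!\rangle=\pi_1(V)$ is the quotient of
$\pi\times\pi$ by the normal closure of the $(h,h)$, $h\in[\pi,\pi]$.
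Taking commutators of these elements with either factor shows that
$\pi_1(V)$ has class at most $2$.

For any finite connected complex, the rank of $\gamma_2/\gamma_3$ of
the fundamental group is the dimension of the kernel of the cup product
on $\Lambda^2H^1$. By \ref{kernel}, this rank is $6$ for $G$ and $5$
for $\pi_1(V)$. So $z$ has infinite order in $\gamma_2G/\gamma_3G$.

The graded Lie algebra
$\bigoplus_i(\gamma_iR/\gamma_{i+1}R)\otimes\QQ$ is generated by
$H_1(C,\QQ)$. It satisfies $[[p,p'],p]=0$ for integral classes with
$\langle p,p'\rangle=1$, because $\MM$ maps onto $Sp_4(\ZZ)$. By
Zariski density and homogeneity, this holds for all $p,p'$ of degree
$1$. The triple bracket is then alternating, and the Jacobi identity
shows that three times it is zero. So the Lie algebra has class at most
$2$, and the same is true of every torsion-free nilpotent quotient of
$R$.

For $k\ge3$, let $G_k$ be the quotient of $G/\gamma_kG$ by its torsion
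subgroup. In $G_k$ the element $z\in[F,F]$ commutes with the image of
$F$, by the last paragraph. It also commutes with the image of $D$, so
it is central. Hence $\gamma_3G_k\subset\langle z\rangle$. Since $z$
has infinite order in $G_3$, we get $\gamma_3G_k=1$. Thus $G_k=G_3$ for
all $k\ge3$, and this group has Hirsch length $8+6=14$.
\end{proof}

\begin{remark}
By \cite{Ka}, a smooth projective variety with virtually nilpotent
fundamental group has a holomorphically convex universal covering. This
now applies to Schoen surfaces. Their universal covering is not
contractible, since $c_2(S)=8$, whereas a closed aspherical manifold
with infinite virtually nilpotent fundamental group has Euler number
$0$. This strengthens the result of \cite{CMR} that it is not the
bidisc.
\end{remark}

\end{document}
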